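\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ds}{\Delta s}
\newcommand{\Ecm}{E_{\rm cm}}
\newcommand{\mG}{m_{\tilde G}}
\newcommand{\neu}{\tilde\chi^0_1}

\begin{document}

\title{Prospects for Multi-TeV, Long-Lived Neutralinos\\ from an Exact Treatment of Photon Timing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive in closed form the probability that a photon from a long-lived particle passes a timing cut, and show that the energy and delay of one such photon give a sharp lower bound on the parent mass for any production mechanism. We then obtain expected 95\% C.L. exclusion regions for $\neu\to\gamma\tilde G$ in minimal gauge mediation at proposed 1, 3 and 10~TeV lepton colliders. Under stated assumptions on efficiency and background, they contain every neutralino mass from 140~GeV to 4.8~TeV for $0.14~{\rm m}\le c\tau\le 6$~m, and extend to a gravitino mass of 20~MeV. The present delayed-photon limits end at 525~GeV and about 18~keV.
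\end{abstract}

Detectors now under construction will time electromagnetic showers to a few tens of picoseconds, and similar calorimeters are planned for multi-TeV lepton colliders~\cite{HL,MAIA}. Wagner and Toback showed that even nanosecond timing at CDF is a useful probe of neutral particles that decay in flight to photons~\cite{WT,TW}. Here we solve the kinematics of their method exactly and use the solution to carry its reach to masses of several TeV. We keep their benchmark, the SPS8 line~\cite{SPS} of gauge mediated supersymmetry breaking (GMSB), on which a bino-like neutralino of mass $m$ decays to a gravitino and a photon or $Z$. The photon branching fraction is $B\ge\cos^2\theta_W$, and the lifetime $\tau$ is given by $1/\tau=\kappa m^5/(48\pi M_P^2\mG^2)$~\cite{width}. Numerically,
\begin{equation}
\mG=20~{\rm MeV}\,\sqrt{\kappa}\left(\frac{m}{4~{\rm TeV}}\right)^{5/2}\left(\frac{\tau}{69~{\rm m}}\right)^{1/2},
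\label{eq:mG}
\end{equation}
where $\kappa=\cos^2\theta_W+\sin^2\theta_W(1-m_Z^2/m^2)^4$ and $M_P=2.435\times10^{18}$~GeV. We set $c=1$, so that 1~ns is 0.30~m, and neglect $\mG$ in the kinematics. No simulation is used in this paper.

A photon detected a time $T$ after the collision, at a distance $D$ from it, has the delay~\cite{WT}
\begin{equation}
\ds\equiv T-D .
\end{equation}
Suppose that it has energy $E$ and was emitted at proper time $t$ by a neutralino of four-velocity $u$ coming from the collision point. If $p$ is the photon four-momentum, the points of its path are $X=tu+\lambda p$ with $\lambda\ge0$ and $u\cdot p=m/2$. Hence
\begin{equation}
X^2=t^2+\lambda tm,\qquad p\cdot X=tm/2 .
\label{eq:inv}
\end{equation}
At the point of detection $X^2=\ds(\ds+2D)$ and $p\cdot X\ge E(T-D)$. The unobserved proper time is therefore bounded on both sides,
\begin{equation}
\frac{2E\,\ds}{m}\le t\le\sqrt{\ds(\ds+2D)} ,
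\label{eq:sandwich}
\end{equation}
and eliminating it gives
\begin{equation}
M_\Delta\equiv 2E\sqrt{\frac{\ds}{\ds+2D}}\le m .
\label{eq:mass}
\end{equation}
For perfect measurements these inequalities hold for every neutralino momentum and every detector shape. They become equalities when the decay occurs at the calorimeter face and the photon is emitted forward. As an example, $D$ is at most about 8.1~ns in the model of CDF used in Ref.~\cite{TW}, so every contained decay with $t\ge7.7$~ns has $\ds>3$~ns. This accounts for the full efficiency that was found at 10~ns by simulation~\cite{WT}.

To find how many photons are delayed, let the neutralino have speed $\beta>0$, Lorentz factor $\gamma$ and Doppler factor $k=\gamma(1+\beta)$. At leading order the decay of a Majorana fermion, summed over final helicities, is isotropic whatever its spin state~\cite{iso}. Thus $z=2E/m$ is uniform on $[1/k,k]$, and $z$, $t$ and the azimuth of the decay are independent. The quantity $T-D$ equals $t/k$ at the decay point and cannot decrease along the photon path. Together with Eq.~(\ref{eq:sandwich}) and $z\ge1/k$, this gives
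\begin{equation}
t/k\le\ds\le kt
\label{eq:doppler}
\end{equation}
everywhere on that path. Now take a sphere of radius $R$, centered on the collision and enclosed by the calorimeter. The decay distance $\ell=\beta\gamma t$ is at most $R$ when $t\le t_R=2R/(k-1/k)$. For such a decay, the probability that the photon leaves the sphere with a delay of at least $\delta$ is exactly
\begin{equation}
q(k,t)=\begin{cases}0,& t\le\delta/k,\\[2pt] \dfrac{U}{U+V},&\delta/k<t<k\delta,\\[8pt] 1,& t\ge k\delta,\end{cases}
\qquad
\begin{aligned}U&=(kt-\delta)(A-kt),\\ V&=(k\delta-t)(kA-t),\\ A&=2R+\delta .\end{aligned}
\label{eq:q}
\end{equation}

The first and last cases follow from Eq.~(\ref{eq:doppler}). In the middle case put $T_0=R+\delta$. The decay occurs at the laboratory time $\gamma t=\ell+t/k<T_0$. The photon is late enough precisely when it is still in the sphere at time $T_0$, that is, when $X^2\ge T_0^2-R^2=\delta A$ at $\lambda=(T_0-\gamma t)/E$. Since $kt=2\ell+t/k<A$, we have $U>0$, $V>0$ and $t^2=(t/k)(kt)<\delta A$. By Eq.~(\ref{eq:inv}) the condition is then
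\[
z\le z_0=\frac{2t(T_0-\gamma t)}{\delta A-t^2}.
\]
Substituting $2\gamma=k+1/k$ and $2T_0=A+\delta$ gives
\[
z_0-\frac1k=\frac{U}{k(\delta A-t^2)},\qquad k-z_0=\frac{V}{k(\delta A-t^2)},
\]
and Eq.~(\ref{eq:q}) follows because $z$ is uniform. Between the sphere and the calorimeter the delay can only grow, and it never exceeds $kt$. For a calorimeter of any shape, the probability of a delay in the window $[\delta,\delta']$ is therefore at least
\begin{equation}
P(k,\tau)=\int_0^{t_{\max}}q(k,t)\,e^{-t/\tau}\,\frac{dt}{\tau},\qquad t_{\max}=\min(t_R,\delta'/k).
\label{eq:P}
\end{equation}

The same variables show that the region near the endpoint of $M_\Delta$ is populated. For a spherical calorimeter, $D=R$, inserting $\ds\ge t/k=2\ell/(k^2-1)$ into Eq.~(\ref{eq:mass}) gives $M_\Delta/m\ge(z/k)\sqrt{v}$, where $v=\ell/R$. The probability that $z/k\ge y$ is at least $1-y$, and among contained decays the density of $v$ is at least $e^{-t_R/\tau}$. Before cuts, the fraction of these decays with $M_\Delta\ge\mu m$, for $0<\mu<1$, is thus at least
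\begin{equation}
e^{-t_R/\tau}\int_{\mu^2}^1\Bigl(1-\frac{\mu}{\sqrt v}\Bigr)dv=e^{-t_R/\tau}(1-\mu)^2 .
\end{equation}
In the limit of long lifetime, at least 4\% of them lie within 20\% of the true mass at any boost.

We apply Eq.~(\ref{eq:P}) to an inclusive search for one delayed photon at a lepton collider. This setting has three advantages: 1) the bunches are short and far apart, so the time and place of the collision are known without any track, 2) bino pairs are produced directly, up to the beam energy, and 3) their speed is fixed by $m=\Ecm k/(k^2+1)$. We consider muon colliders with $\Ecm=3$ and 10~TeV~\cite{MuC} and the ILC at 1~TeV~\cite{ILC}. The projection rests on the following inputs.
\begin{enumerate}
\item[(a)] The neutralino is treated as a pure bino at leading order, with hypercharge coupling $\alpha'=\alpha/\cos^2\theta_W\ge0.01$. The right-handed slepton mass obeys $m^2\le M^2\le2m^2$. On the SPS8 line $M^2\approx1.65\,m^2$~\cite{ratio}.
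\item[(b)] The luminosity at full energy is at least $L=5~{\rm ab}^{-1}(\Ecm/10~{\rm TeV})^2$, with unpolarized beams. This is half of the muon collider target~\cite{MuC}; the other half is an allowance for radiative losses.
\item[(c)] Only decays within $R=1.5$~m count, and a photon is lost if any point of its path has a polar angle within $\theta_0=15^\circ$ of either beam. In the MAIA detector concept the tracking volume has this radius and the shielding extends to $10^\circ$~\cite{MAIA}.
\item[(d)] The selection is $E\ge0.01\Ecm$ and a measured delay between 0.2 and 15.2~ns, with a system resolution of 30~ps as in Ref.~\cite{HL}. As signal we count only true delays between $\delta=0.09$~m and $\delta'=4.5$~m, which lie more than three standard deviations inside this window. Each such photon is recorded independently with an efficiency of at least $\epsilon$, where $B\epsilon\ge1/2$. An efficiency of $2/3$ is enough~\cite{eff}.
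\item[(e)] The expected background is at most 15 events.
\end{enumerate}

The timing cut lies $6.7$ standard deviations from the prompt peak, so that a Gaussian response would admit less than one of $10^{10}$ prompt photons. Muons and neutrinos that accompany a bunch parallel to the beam arrive with $\ds<0$. The allowance in (e) is meant for non-Gaussian tails, cosmic rays and scattered beam particles. It is an assumption, which we relax below. With 15 background events and the median observation of 15, a signal of 10 events has~\cite{CLs}
\[
{\rm CL}_s=\frac{\Pr(n\le15\mid25)}{\Pr(n\le15\mid15)}=\frac{0.022}{0.568}<0.05 .
\]
We therefore count a point as excluded when its expected signal is $N\ge10$.

For the production rate we keep only bino pairs from right-handed slepton exchange. Left-handed exchange involves the other beam helicities, so it can only add events, as can the production of other superpartners. The standard Born cross section~\cite{prod}, with $\xi=\cos\theta\in[-1,1]$ and $a=1+2(M^2-m^2)/\Ecm^2$, is
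\begin{equation}
\frac{d\sigma}{d\xi}=\frac{\pi\alpha'^2\beta}{4\Ecm^2}\,F,\qquad
F=Y_+^2+Y_-^2-\frac{2(1-\beta^2)}{a^2-\beta^2\xi^2},\qquad Y_\pm=\frac{1\pm\beta\xi}{a\pm\beta\xi}.
\end{equation}
Input (a) gives $1\le a\le(3-\beta^2)/2$. Completing the square,
\begin{equation}
F=(Y_+-Y_-)^2+\frac{2\beta^2(1-\xi^2)}{a^2-\beta^2\xi^2}\ \ge\ F_0=\frac{2x^2(1-\xi^2)}{1-x^2\xi^2},\qquad x=\frac{2\beta}{3-\beta^2}.
\end{equation}
Integrating $F_0$, we obtain
\begin{equation}
\sigma\ge\frac{\pi\alpha'^2}{\Ecm^2}\,h(k),\qquad h(k)=\beta\left[1-\frac{1-x^2}{x}\,{\rm artanh}\,x\right],\qquad\beta=\frac{k^2-1}{k^2+1}.
\label{eq:h}
\end{equation}
The function $h$ increases with $k$, because $F_0$ increases with $x$ and $x$ with $\beta$. As a check, at $\Ecm=500$~GeV and $m=200$~GeV the bound is 42~fb. The full GMSB calculation of Ref.~\cite{AB}, which already includes initial-state radiation, gives 42.3~fb. At that point our halving of the luminosity underestimates the rate by a factor of two.

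The loss of photons near the beams can be bounded separately from the timing. Seen from the collision point, the photon path lies on the great circle cut out by the decay plane. This circle avoids both forbidden cones if its unit normal $\vec\nu$ has a component along the beam with $|\nu_\parallel|>\sin\theta_0$. Here $\nu_\parallel=\sin\theta\sin\phi$, and the decay azimuth $\phi$ is uniform and independent of $t$ and $z$. The probability $g(\xi)$ of this condition is a non-increasing function of $|\xi|$. Its average over $\xi$ is $1-\sin\theta_0$, since isotropic neutralinos give an isotropic $\vec\nu$. As $F_0$ also decreases with $|\xi|$, Chebyshev's integral inequality gives
\[
\int_{-1}^{1}gF_0\,d\xi\ge(1-\sin\theta_0)\int_{-1}^{1}F_0\,d\xi .
\]
The two neutralinos have the same $|\xi|$, and they decay independently because their decay distributions do not depend on spin. Each yields a selected photon with probability at least $B\epsilon gP\ge gP/2$. The event is then selected with probability at least $1-(1-gP/2)^2\ge gP(1-P/4)$. With $\pi\alpha'^2L/\Ecm^2\ge6116$ and $1-\sin15^\circ=0.741$ we arrive at
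\begin{equation}
N\ \ge\ 4500\,h(k)\,P(k,\tau)\left[1-\tfrac14P(k,\tau)\right],\qquad 1<k\le7 .
\label{eq:N}
\end{equation}
The energy cut costs nothing in this range, since $E\ge m/2k=\Ecm/(2k^2+2)\ge0.01\Ecm$. The bound depends on the collider only through $m/\Ecm$.

A few evaluations of Eq.~(\ref{eq:N}) establish whole regions in mass and lifetime, which are listed in Table~\ref{tab:regions}. For each interval $k_1\le k\le k_2$ we choose proper times $t_1<t_2\le t_{\max}(k_2)$ between which $q\ge q_0$. Since $t_{\max}$ decreases with $k$, throughout the interval
\begin{equation}
P\ge P_0(\tau)=q_0\left(e^{-t_1/\tau}-e^{-t_2/\tau}\right),\qquad N\ge N_0(\tau)=4500\,h(k_1)\,P_0\left(1-\tfrac14P_0\right).
\label{eq:box}
\end{equation}
In all rows but the fifth $t_1=k_2\delta$, so $q_0=1$. In the fifth row, Eq.~(\ref{eq:q}) gives $q=0.201$, 0.735, 0.133 and 0.139 at the corners $(k,t)=(5,0.12)$, $(5,0.40)$, $(7,0.12)$ and $(7,0.40)$, with $t$ in meters. The polynomial $(1-q_0)U-q_0V$ with $q_0=0.13$ is thus positive at the corners. It is concave in $k$ and in $t$ separately, so it is positive on the whole rectangle, and $q\ge0.13$ there. Finally, $P_0(\tau)$ rises to a single maximum and then falls, and $N_0$ increases with $P_0$. It is therefore enough to check $N_0\ge10$ at the two ends $\tau_-$ and $\tau_+$ of each lifetime range, as the table does.

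The first five rows cover $0.14\le m/\Ecm\le0.48$. At the three energies this means 140--480~GeV, 420--1440~GeV and 1.4--4.8~TeV, and these ranges overlap. Under inputs (a)--(e), the expected 95\% C.L. exclusion region therefore contains all of
\begin{equation}
140~{\rm GeV}\le m\le4.8~{\rm TeV},\qquad 0.14~{\rm m}\le\tau\le6~{\rm m}.
\label{eq:region}
\end{equation}
It extends to $\tau=100$~m at $m=3$~TeV and to 69~m at 4~TeV. By Eq.~(\ref{eq:mG}) the last point has $\mG=20$~MeV. There the timing window keeps about 91\% or more of the decays inside the sphere, so no other selection could recover much more signal from that volume.

The ILC should do better than input (b), which asks for only 0.05~ab$^{-1}$ of a planned 8~ab$^{-1}$~\cite{ILC}. The product $\tau P_0=q_0\int_{t_1}^{t_2}e^{-t/\tau}dt$ increases with $\tau$, which implies $N_0(w\tau)\ge N_0(\tau)/w$ for $w\ge1$. Multiplying the luminosity by $w$ thus multiplies each $\tau_+$ by at least $w$. With 1~ab$^{-1}$ at full energy, every mass from 140 to 480~GeV is covered up to $\tau=120$~m.

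The multi-TeV reach also survives much worse conditions than we have assumed. Suppose that the bound in Eq.~(\ref{eq:N}) must reach 100 events instead of 10. This would accommodate a tenfold loss of signal, or a well-measured background of 2000 events. At $m=4$~TeV, Eq.~(\ref{eq:box}) gives $N_0>105$ at both $\tau=0.15$~m and 5~m. That mass is then still excluded between these lifetimes, up to $\mG=5.4$~MeV.

Table~\ref{tab:compare} sets these results beside earlier ones. Wagner and Toback expected to reach $\mG\approx1.7$~keV at $m\approx130$~GeV~\cite{WT}, and CDF went on to exclude masses below 101~GeV at 5~ns~\cite{CDF}. The strongest published delayed-photon limit on the SPS8 line that we know of is from CMS, which excludes masses up to 320, 525, 360 and 215~GeV at $\tau=0.1$, 1, 10 and 100~m~\cite{CMS}. These points have $\mG\le18$~keV, and all four lie in our region if the ILC delivers 1~ab$^{-1}$. At the same lifetimes the highest masses in Table~\ref{tab:regions} are 4.6, 4.8, 4.6 and 3.0~TeV, although at the two longer lifetimes we have not shown that every lower mass is covered.

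Among earlier projections, the closest is that of Ambrosanio and Blair, who simulated long-lived neutralinos below 250~GeV at a 500~GeV linear collider~\cite{AB}. Timing at 30~ps will extend the LHC searches~\cite{HL,LLW}, but a 4~TeV bino comes with winos of about 7~TeV and is beyond that machine. Even for prompt decays, the wino reach with 3~ab$^{-1}$ has been estimated at 1.8~TeV for the LHC and 7.8~TeV for a 100~TeV collider~\cite{Grilli}, with the bino a little over half as heavy. The gain in our projection comes from direct production at high energy; Eqs.~(\ref{eq:q})--(\ref{eq:N}) show that one delayed photon is enough to exploit it up to 96\% of the beam energy. We do not treat lifetimes below $\tau_-$, which call for a diphoton or pointing analysis. For multi-TeV neutralinos those lifetimes include the keV gravitinos emphasized in Ref.~\cite{WT}. The heavier gravitinos probed here are cosmologically allowed if the reheating temperature is low enough~\cite{MMY}.

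To our knowledge Eqs.~(\ref{eq:mass}) and (\ref{eq:q}) are new, and both apply to existing hadron collider detectors. The left inequality of Eq.~(\ref{eq:sandwich}) becomes an equality for a distant observer, a relation familiar from radiative decays of supernova neutrinos~\cite{SN}. Previous mass determinations with timing have used the photon direction~\cite{Kawagoe}, a reconstructed displaced vertex~\cite{Flowers}, or the slope of the delay distribution in a chosen production model~\cite{HT}. The variable $M_\Delta$ needs none of these.

In summary, the acceptance of a delayed-photon search can be bounded analytically, and each detected photon sets a lower limit on the mass of its parent. For minimal GMSB at lepton colliders of up to 10~TeV, the expected reach exceeds the present delayed-photon limits by a factor of nine in neutralino mass and about a thousand in gravitino mass. These are projections for proposed machines, not observed limits. The assumed efficiency and background remain to be established for real detectors, whose calorimeters would have to accept hits for about 15~ns after each crossing.

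\begin{table}[ht]
\centering\small
\begin{tabular}{cccccccc}
\hline
$[k_1,k_2]$ & $m$ (TeV) & $4500\,h(k_1)$ & $[t_1,t_2]$ (m) & $q_0$ & $[\tau_-,\tau_+]$ (m) & $N_0(\tau_-)$ & $N_0(\tau_+)$\\
\hline
$[4/3,3/2]$ & 4.62--4.80 & 31 & $[0.135,3.0]$ & 1 & $[0.14,6]$ & 10.6 & 10.4\\
$[3/2,2]$ & 4.00--4.62 & 85 & $[0.18,2.0]$ & 1 & $[0.09,13]$ & 11.1 & 10.5\\
$[2,3]$ & 3.00--4.00 & 388 & $[0.27,1.125]$ & 1 & $[0.08,30]$ & 13.1 & 10.7\\
$[3,5]$ & 1.92--3.00 & 1231 & $[0.45,0.625]$ & 1 & $[0.10,20]$ & 11.2 & 10.4\\
$[5,7]$ & 1.40--1.92 & 2523 & $[0.12,0.40]$ & 0.13 & $[0.04,8]$ & 16.2 & 11.1\\
\hline
$k=2$ & 4.00 & 388 & $[0.18,2.0]$ & 1 & $[0.05,69]$ & 10.5 & 10.0\\
$k=3$ & 3.00 & 1231 & $[0.27,1.125]$ & 1 & $[0.06,100]$ & 13.6 & 10.4\\
\hline
\end{tabular}
\caption{Regions in which at least 10 signal events are expected, from Eq.~(\ref{eq:box}) with $R=1.5$~m, $\delta=0.09$~m and $\delta'=4.5$~m. The masses are for $\Ecm=10$~TeV and scale with $\Ecm$; the other columns hold at any energy. Event counts are rounded down. The last two rows treat single masses, for which the bound is tighter.}
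\label{tab:regions}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{llcc}
\hline
 & Status & Highest $m$ & Highest $\mG$\\
\hline
Tevatron, 2~fb$^{-1}$~\cite{WT} & expected & 168~GeV (at $\tau=0$) & 1.7~keV\\
CMS, 77.4~fb$^{-1}$~\cite{CMS} & observed & 525~GeV & 18~keV\\
This work, 10 events required & expected & $\ge4.8$~TeV & $\ge20$~MeV\\
This work, 100 events required & expected & $\ge4.0$~TeV & $\ge5$~MeV\\
\hline
\end{tabular}
\caption{Reach at 95\% C.L. on the SPS8 line. The CMS gravitino mass is the largest value of Eq.~(\ref{eq:mG}) among the four points quoted in Ref.~\cite{CMS}.}
\label{tab:compare}
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{eff} The CMS identification of delayed photons is about 70\% efficient~\cite{CMS}, and MAIA reconstructs about 95\% of energetic, central, prompt photons~\cite{MAIA}. The present MAIA reconstruction sums calorimeter hits only up to a delay of 0.3~ns and would have to be extended.
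\end{thebibliography}

\end{document}
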